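\documentclass[a4paper,12pt]{amsart}
\usepackage[left=1.1in, right=1.1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,mathtools,microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbk}{\mathbbm{k}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
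\title{The Mordell--Lang problem for arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any algebraic group over an algebraically closed field of characteristic $0$. We prove that the intersection of a subvariety of $G$ with a subgroup of finite rank is accounted for by cosets of algebraic subgroups and by the rational points of finitely many varieties over a number field. For commutative $G$ this gives the correct form of a conjecture of Ghioca, Hu, Scanlon and Zannier, which we show to be false as stated. We also determine the connected algebraic groups for which the Mordell--Lang theorem holds verbatim.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\noindent
We fix an algebraically closed field $\bbk$ of characteristic $0$ and regard number fields as subfields of it. Subvarieties are closed but may be reducible, and a variety over $\bbk$ is identified with its set of points. A group has \emph{finite rank} if, for some $r$, each of its finitely generated subgroups can be generated by $r$ elements. For a commutative subgroup $\Gamma$ of an algebraic group this is the usual condition $\dim_\Q(\Gamma\otimes\Q)<\infty$. If $G$ is connected and commutative, $U(G)$ denotes its largest vector subgroup, so that $G/U(G)$ is semiabelian. An abelian variety over $\bbk$ has \emph{trace zero} if it receives no nonzero homomorphism from an abelian variety defined over $\Qbar$.

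By the work of Faltings \cite{Fal94}, Vojta \cite{Voj96} and McQuillan \cite{McQ95}, semiabelian varieties have the \emph{Mordell--Lang property}: every subvariety meets every finite rank subgroup $\Gamma$ in finitely many cosets of subgroups of $\Gamma$. The parabola in $\G_a^2$ shows that other groups need not have it, and Vojta \cite[p.~134]{Voj96} doubted that his theorem extends to a larger class of groups. Ghioca, Hu, Scanlon and Zannier \cite{GHSZ} showed that $\G_a\times A$ does have the property when the abelian variety $A$ has trace zero. For finitely generated subgroups, they also treated extensions of elliptic curves by $\G_a$ and, assuming the Bombieri--Lang conjecture, the groups $\G_a\times A$ over $\Qbar$. They left open the non-split extensions in higher dimension, and they proposed a description valid for all commutative groups.

\begin{conjecture}[{\cite[Remark~3.1]{GHSZ}}]
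\label{conj:GHSZ}
Suppose that an irreducible subvariety $V$ of a commutative algebraic group $G$ over $\bbk$ has Zariski dense intersection with a finite rank subgroup. Then $V=a+h^{-1}(Y_\bbk)$, where $a\in G$, $Y$ is a subvariety of an algebraic group $J$, both defined over $\Qbar$, and $h$ is a homomorphism from an algebraic subgroup of $G$ to $J_\bbk$.
\end{conjecture}

This is false as soon as $\bbk\ne\Qbar$.

\begin{example}
\label{example:false}
Let $E$ be an elliptic curve over a number field $K$, with Weierstrass coordinates $x,y$ and with $E(K)$ infinite. Let $t\in\bbk$ be transcendental, and let $V\subseteq G=\G_a\times E_\bbk$ be the graph of $y+tx$. This curve contains infinitely many points of the finite rank group $(K+Kt)\times E(K)$.

Suppose that $V=(u_0,P_0)+h^{-1}(Y_\bbk)$. Since $V$ is not a coset, $h$ is defined on all of $G$. Abelian subvarieties of a connected algebraic group are central, so $h$ maps the torsion points of $\{0\}\times E$ to torsion points of the centre of $J^0$, and these are algebraic. Hence $h|_{\{0\}\times E}$ is defined over $\Qbar$. It follows that the three points in which the line $y+tx=u_0$ meets $E$ lie in $P_0+E(\Qbar)$. Their sum is $0$, so $P_0$ and the three points are algebraic. Then the line is defined over $\Qbar$, which is absurd.
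\end{example}

\begin{example}
\label{example:arithmetic}
Let $Y\subseteq\G_a^n$ be any affine variety over a number field $K$ with $Y(K)$ Zariski dense, and let $\phi\colon\G_a^n\lra\G_a^m$ be a linear map with coefficients in $\bbk$. The closure of $\phi(Y_\bbk)$ has dense intersection with the finite rank group $\phi(K^n)$.
\end{example}

A general theorem must therefore allow for rational points on arbitrary varieties over number fields, and these varieties should enter through their images, not their preimages. Our main result says that nothing else is needed, even if $G$ is not commutative.

\begin{theorem}
\label{main theorem}
Let $G$ be an algebraic group over $\bbk$, let $\Gamma\le G$ be a subgroup of finite rank, and let $V\subseteq G$ be a subvariety. There are a number field $K$, finitely many $K$-varieties $Y_i$, connected commutative algebraic subgroups $H_i\le G$ with projections $q_i\colon G\lra G/H_i$, and morphisms $f_i\colon Y_{i,\bbk}\lra G/H_i$, such that
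$$V\cap\Gamma\ \subseteq\ \bigcup_i q_i^{-1}\bigl(f_i(Y_i(K))\bigr)\ \subseteq\ \bigcup_i q_i^{-1}\bigl(f_i(Y_{i,\bbk})\bigr)\ \subseteq\ V .$$
\end{theorem}

For commutative groups the $f_i$ come from homomorphisms, and there is a converse. Part~(b) below replaces Conjecture~\ref{conj:GHSZ}.

\begin{theorem}
\label{thm:commutative}
Let $G$ be a commutative algebraic group over $\bbk$ and let $V\subseteq G$ be a subvariety. Consider data of the following kind:
\begin{itemize}
\item a connected algebraic subgroup $H\le G$ with Zariski dense torsion, its projection $q\colon G\lra G/H$, and a point $a\in G/H$;
\item a connected commutative algebraic group $J$ over a number field $K$, a $K$-subvariety $Y\subseteq J$, and a finite rank subgroup $\Lambda\le J(K)$;
\item a homomorphism $\phi\colon J_\bbk\lra G/H$ such that $q^{-1}(a+\phi(Y_\bbk))\subseteq V$.
\end{itemize}

\noindent{\rm (a)} For every finite rank subgroup $\Gamma\le G$, the set $V\cap\Gamma$ is a finite union of sets
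$$\Gamma\cap q^{-1}\bigl(a+\phi(Y\cap\Lambda)\bigr)$$
attached to such data. If $\Gamma$ is finitely generated, each $\Lambda$ can be taken finitely generated.

\noindent{\rm (b)} Let $V$ be irreducible. Then $V$ has dense intersection with some finite rank (respectively, finitely generated) subgroup if and only if
$$V=q^{-1}\bigl(a+\overline{\phi(Y_\bbk)}\bigr)$$
for data in which $Y$ is geometrically irreducible and $Y\cap\Lambda$ is dense in $Y$ (respectively, and $\Lambda$ is finitely generated).
\end{theorem}

When the abelian part of $G$ has trace zero, the arithmetic is confined to the linear part.

\begin{theorem}
\label{thm:traceless}
Let $G$ be a connected commutative algebraic group over $\bbk$ whose largest abelian quotient has trace zero. Let $V\subseteq G$ be an irreducible subvariety having dense intersection with a finite rank subgroup. Then $V$ is stable under a connected algebraic subgroup $H$ such that $V/H$ lies in a coset of a connected linear subgroup of $G/H$. Moreover, Conjecture~\ref{conj:GHSZ} holds for every extension of an abelian variety of trace zero by a vector group.
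\end{theorem}

We can then say exactly how far the classical statement extends. In particular, it holds in the non-split case predicted in \cite[Remark~3.1]{GHSZ}.

\begin{theorem}
\label{thm:classification}
A connected algebraic group over $\bbk$ has the Mordell--Lang property if and only if it is a semiabelian variety or an extension by $\G_a$ of an abelian variety of trace zero.
\end{theorem}

For instance, let $\zeta$ be the Weierstrass zeta function of a lattice with transcendental $j$-invariant, and let $M\subset\C$ be a finite-dimensional $\Q$-vector space. Then, modulo the lattice, only finitely many $z\in M$ satisfy $\zeta(z)\in M$. This is Theorem~\ref{thm:classification} for the algebraic curve parametrized by $(z,\zeta(z))$ in the universal vector extension of the elliptic curve.

Theorem~\ref{main theorem} also transports conjectures about rational points to finite rank subgroups of arbitrary groups.

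\begin{theorem}
\label{thm:general type}
Let $V$ be an irreducible subvariety of general type of an algebraic group over $\bbk$, having dense intersection with a finite rank subgroup. Then $V$ is birational to $X_\bbk$ for a variety $X$ over a number field $K$ with $X(K)$ Zariski dense.
\end{theorem}

So density is impossible if $V$ has no birational model over $\Qbar$, and the Bombieri--Lang conjecture over number fields forces $V$ to be a point. For our last result we need the following case of the Lang--Vojta conjecture; it follows from the usual formulation by Kawamata's structure theorems \cite{Kaw81} and the Chevalley--Weil theorem.

\begin{conjecture}[Lang--Vojta]
\label{conj:LV}
Let $X\lra B$ be a finite surjective morphism over a number field $K$, with $X$ normal and geometrically irreducible and $B$ semiabelian. If the points of $X(K)$ above a finitely generated subgroup of $B(K)$ are Zariski dense, then the morphism is \'etale.
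\end{conjecture}

Let $G$ be connected and commutative. We call $V\subseteq G$ a \emph{graph} if it is the closure of the image of a morphism $s\colon B^\circ_{0,\bbk}\lra G$, where $B_0$ is a semiabelian variety over $\Qbar$, $B_0^\circ$ is a dense open subset defined over $\Qbar$, and $s$ lifts a homomorphism $B_{0,\bbk}\lra G/U(G)$. The curve in Example~\ref{example:false} is a graph. When there is only one copy of $\G_a$, graphs should be the only exceptions to the Mordell--Lang property.

\begin{theorem}
\label{thm:graphs}
Assume Conjecture~\ref{conj:LV}. Let $G$ be a connected commutative algebraic group over $\bbk$ with $\dim U(G)\le1$. An irreducible subvariety of $G$ with finite stabilizer has dense intersection with some finite rank subgroup if and only if it is a translate of a graph.
\end{theorem}

This is the only conditional theorem in the paper. We prove nothing new about rational points over a fixed number field: our results reduce the general problem to that one, which by Example~\ref{example:arithmetic} cannot be avoided. Two proofs of Vojta's conjecture were announced in December 2026 (see the introduction of \cite{Lev26}). They would give the Bombieri--Lang conjecture and Conjecture~\ref{conj:LV}, but we do not use them. They concern algebraic points of bounded degree, whereas a finite rank group may contain transcendental points and algebraic points of unbounded degree.

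We prove Theorem~\ref{thm:commutative} in Section~\ref{sec:commutative}, in two steps. The descent to $\Qbar$ uses the jet groups of Buium \cite{Bui92} and follows the strategy of Hrushovski \cite{Hru96}. The obstacle noted in \cite{GHSZ} is the rigidity hypothesis in Hrushovski's socle theorem. We avoid that theorem by using the Gauss map argument of Pillay and Ziegler \cite{PZ03}. Pillay \cite{Pil04} applied this argument to semiabelian varieties, and Kowalski and Pillay \cite{KP06} applied it to algebraic $D$-groups. Proposition~\ref{prop:descent} could be deduced from those papers; we give a direct algebraic proof. The descent from $\Qbar$ to a number field uses Galois conjugates of division points, as in \cite{Hin88,McQ95}. Here we combine Hindry's Manin--Mumford theorem with a compactness argument of the kind used in \cite{Pil98}. Section~\ref{sec:general} reduces Theorem~\ref{main theorem} to the commutative case, and Section~\ref{sec:consequences} contains the remaining proofs.

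\section{Proof of Theorem~\ref{thm:commutative}}
\label{sec:commutative}

\noindent
We use the following standard facts on commutative algebraic groups over an algebraically closed field of characteristic $0$; see \cite{Bri17} for the structure theory.

\begin{enumerate}
\item[(F1)] A connected group is divisible and has a dense finitely generated subgroup. A surjective homomorphism is surjective on torsion points. If $G$ is connected, the closure $G^t$ of its torsion is connected and $G/G^t$ is a vector group.
\item[(F2)] Semiabelian varieties acquire no new algebraic subgroups or homomorphisms under an extension of algebraically closed fields.
\item[(F3)] A semiabelian variety $B$ has a universal vector extension $E(B)\lra B$, of dimension at most $2\dim B$, whose formation commutes with field extension. For connected $G$, every homomorphism $B\lra G/U(G)$ lifts to a homomorphism $E(B)\lra G$.
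\end{enumerate}

The \emph{division hull} of a subgroup consists of the points having a nonzero multiple in it. A \emph{constant coset} in a semiabelian variety $B$ over $\bbk$ is a set $b+\psi(B_0(\Qbar))$, where $b\in B$, $B_0$ is a semiabelian variety over $\Qbar$, and $\psi\colon B_{0,\bbk}\lra B$ is a homomorphism.

\begin{proposition}
\label{prop:descent}
Let $G$ be connected and commutative, let $\Gamma\le G$ have finite rank, and let $V\subseteq G$ be an irreducible subvariety with stabilizer $S$. Let $\pi$ be the projection of $G$ to $B=G/(S^0+U(G))$. There is a subvariety $V'\subsetneq V$ such that $\pi((V\setminus V')\cap\Gamma)$ lies in finitely many constant cosets.
\end{proposition}

\begin{proof}
We replace $\Gamma$ by its division hull, which is divisible, and put $r=\dim_\Q(\Gamma\otimes\Q)$. By (F2), the assertion is unaffected by a change of the algebraically closed field over which the data are defined. So we may first assume that $\bbk$ has a finite transcendence basis $t_1,\dots,t_e$. Setting $\partial t_i=\lambda_it_i$, with $\lambda_i\in\Qbar$ linearly independent over $\Q$, defines a derivation of $\bbk$ with field of constants $\Qbar$. We then replace $\bbk$ by a differential closure. The constants remain $\Qbar$, and every finite-dimensional differential module over $\bbk$ now has a basis of horizontal vectors.

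{\it Step 1. A group on which $\partial$ is algebraic.}
Let $\tau_nG$ be the $n$th jet group of $G$ relative to $\partial$, and let $\nabla_n\colon G\lra\tau_nG$ be the homomorphism of abstract groups given in affine coordinates by $x\mapsto(x,\partial x,\dots,\partial^nx)$; see \cite{Bui92,Mar00}. The $\tau_nG$ are commutative algebraic groups, $\tau_0G=G$, and the projections $\tau_{n+1}G\lra\tau_nG$ have unipotent kernels.

Let $G_n$ be the closure of $\nabla_n\Gamma$. It is connected, because $\Gamma$ is divisible, and $\dim G_n/U(G_n)\le\dim G$. The cokernel of the map $E(G_n/U(G_n))\lra G_n$ given by (F3) is a vector group spanned by the image of $\Gamma$. Hence
$$\dim G_n\le 2\dim G+r .$$
For some $n$ the surjection $G_{n+1}\lra G_n$ therefore has finite unipotent kernel, and so it is an isomorphism. Fix such an $n$, put $\cG=G_n$ and $\widetilde\Gamma=\nabla_n\Gamma$, and let $p\colon\cG\lra G$ be the projection.

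Let $f$ be a regular function on an open subset of $\cG$. By the chain rule, $\partial(f(\nabla_n\gamma))$ is locally a regular function of $\nabla_{n+1}\gamma$, hence of $\nabla_n\gamma$. Thus there is a regular function $Df$ on the same open set such that
\begin{equation}
\label{eq:D}
(Df)(x)=\partial(f(x))\qquad\text{for }x\in\widetilde\Gamma .
\end{equation}
Since $\widetilde\Gamma$ is dense, \eqref{eq:D} shows that $D$ is a well-defined derivation of $\cO_\cG$ extending $\partial$, and that it commutes with translations by $\widetilde\Gamma$. It also shows that $D$ preserves the ideal of every subvariety in which $\widetilde\Gamma$ is dense. We let $D$ act on differential forms over $\bbk$ by $D(f\,dg)=Df\,dg+f\,d(Dg)$. A form invariant under $\widetilde\Gamma$ is invariant under $\cG$, so $D$ preserves the finite-dimensional space of invariant $1$-forms.

Let $\cV\subseteq p^{-1}(V)$ be an irreducible subvariety which dominates $V$ and in which $\widetilde\Gamma$ is dense. We will show that $\pi p$ maps the points of $\widetilde\Gamma$ in some dense open subset of $\cV$ into finitely many constant cosets. The proposition then follows by Noetherian induction in $p^{-1}(V)$, since the images of the subvarieties that do not dominate $V$ can be put into $V'$.

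{\it Step 2. The Gauss map.}
Let $\mathfrak m$ be the maximal ideal of $\cO_{\cG,0}$. It is stable under $D$, so $R_j=\cO_{\cG,0}/\mathfrak m^j$ is a differential module. A horizontal basis gives $R_j$ a $\Qbar$-structure. Every $D$-stable subspace is defined over $\Qbar$, as one sees by differentiating its reduced echelon basis.

For a smooth point $x$ of $\cV$, let $g_j(x)\subseteq R_j$ be the image of the ideal of $\cV-x$. This defines a morphism $g_j$ from the smooth locus $\cV^{\rm sm}$ to a Grassmannian of $R_j$. If $x\in\widetilde\Gamma$, then $\widetilde\Gamma$ is dense in $\cV-x$. So $g_j(x)$ is $D$-stable, and it is a $\Qbar$-point of the Grassmannian.

The closed subsets $\{g_j(x)=g_j(x')\}$ of $\cV^{\rm sm}\times\cV^{\rm sm}$ decrease with $j$, so they stabilize. Fix $j$ in the stable range and write $g=g_j$. If $g(x)=g(x')$, then $\cV-x=\cV-x'$ by Krull's intersection theorem, and therefore $p(x-x')\in S$. Put $N=[S:S^0]$ and $\rho=[N]\circ\pi\circ p$. Then $\rho$ is constant on the fibres of $g$.

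The closure of the image of $g$ has a dense set of $\Qbar$-points, so it equals $Z_\bbk$ for an irreducible variety $Z$ over $\Qbar$. As the characteristic is $0$, we have $\rho|_\cV=\rho'\circ g$ for a rational map $\rho'\colon Z_\bbk\dashrightarrow B$.

{\it Step 3. The map $\rho'$ is regular on an open set defined over $\Qbar$.}
View $\bbk(Z)$ as a subfield of $\bbk(\cV)$ through $g$. By \eqref{eq:D}, $D$ kills $\Qbar(Z)$. Thus $D$ restricts to the derivation of $\bbk(Z)$ induced by $\partial\otimes1$ on $\bbk\otimes_{\Qbar}\Qbar(Z)$, whose field of constants is $\Qbar(Z)$.

Let $\omega$ be an invariant $1$-form on $B$, and let $\eta=\rho'^*\omega$. The map $g^*$ on rational $1$-forms is injective and commutes with $D$. Each $g^*D^i\eta$ is the restriction to $\cV$ of the invariant form $D^i\rho^*\omega$. So the forms $D^i\eta$ span a finite-dimensional differential module, and $\eta$ is a $\bbk$-linear combination of rational forms killed by $D$. Such forms are defined over $\Qbar$: if $z_1,\dots,z_d$ is a transcendence basis of $\Qbar(Z)$, their coefficients in the basis $dz_1,\dots,dz_d$ are constants. Consequently there is a smooth dense open subset $Z^\circ\subseteq Z$, defined over $\Qbar$, such that all the forms $\rho'^*\omega$ are regular on $Z^\circ_\bbk$.

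Write $B$ as an extension of an abelian variety $A$ by a torus $T$. The composite of $\rho'$ with $B\lra A$ is a morphism on the smooth variety $Z^\circ_\bbk$. Locally for the Zariski topology it lifts to a morphism $\sigma$ into $B$. Then $\rho'-\sigma$ is a rational map to $T$ under which invariant forms pull back to regular forms. Its coordinates $f$ have regular logarithmic differentials $df/f$, so they are units. Hence $\rho'$ is a morphism on $Z^\circ_\bbk$.

{\it Step 4. Conclusion.}
Let $\alpha\colon Z^\circ\lra B_0$ be the universal morphism from $Z^\circ$ to a semiabelian variety \cite{Ser59}. It remains universal over $\bbk$ (see \cite[Appendix~A]{Wit08}). Thus $\rho'=b+\psi\circ\alpha$ for a point $b\in B$ and a homomorphism $\psi\colon B_{0,\bbk}\lra B$. For $x\in\widetilde\Gamma\cap g^{-1}(Z^\circ_\bbk)$ we obtain
$$N\cdot\pi p(x)\in b+\psi(B_0(\Qbar)).$$
Since $B_0(\Qbar)$ is divisible and $B[N]$ is finite, these points $\pi p(x)$ lie in finitely many constant cosets.
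\end{proof}

The next lemma restores the vector part.

\begin{lemma}
\label{lem:lift}
Let $G$ be connected and commutative, with projection $\pi\colon G\lra B=G/U(G)$. Let $B_0$ be a semiabelian variety over $\Qbar$, let $\psi\colon B_{0,\bbk}\lra B$ be a homomorphism, and let $\Delta\le G$ be a finite rank subgroup with $\pi(\Delta)\subseteq\psi(B_0(\Qbar))$. There are a connected commutative algebraic group $J$ over $\Qbar$, a subgroup $\Lambda\le J(\Qbar)$, and a homomorphism $\phi\colon J_\bbk\lra G$ which maps $\Lambda$ isomorphically onto $\Delta$.
\end{lemma}

\begin{proof}
Put $E=E(B_0)$ and lift $\psi$ to $\phi_0\colon E_\bbk\lra G$. Let $\delta_1,\dots,\delta_r$ be a maximal independent subset of $\Delta$, and write $\delta_i=\phi_0(e_i)+u_i$ with $e_i\in E(\Qbar)$ and $u_i\in U(G)$. Define
$$J=E\times\G_a^r,\qquad \phi(e,c_1,\dots,c_r)=\phi_0(e)+\sum_i c_iu_i .$$
The group $M=\phi(J(\Qbar))$ is divisible and contains the $\delta_i$. So each $\delta\in\Delta$ is the sum of an element of $M$ and a torsion point $\tau$, with $\pi(\tau)\in\psi(B_{0,\bbk})$. By (F1) there is a torsion point $e$ of $E$ with $\pi\phi_0(e)=\pi(\tau)$. As $U(G)$ is torsion-free, $\tau=\phi_0(e)\in M$. Hence $\Delta\subseteq M$.

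The closure of $J(\Qbar)\cap\ker\phi$ is a subgroup defined over $\Qbar$ and killed by $\phi$. Dividing $J$ by it, we may assume that $\phi$ is injective on $J(\Qbar)$. We then take $\Lambda=J(\Qbar)\cap\phi^{-1}(\Delta)$.
\end{proof}

For the descent to a number field we use Hindry's theorem \cite{Hin88}: in a commutative algebraic group over $\Qbar$, an irreducible subvariety with a dense set of torsion points is a coset of an algebraic subgroup.

\begin{proposition}
\label{prop:number field}
Let $J$ be a connected commutative algebraic group over $\Qbar$, let $\Lambda\le J(\Qbar)$ have finite rank, and let $Y\subseteq J$ be an irreducible subvariety with stabilizer $S$. Put $C=(S^0)^t$. There is a subvariety $Y'\subsetneq Y$ such that the images in $J/C$ of the points of $(Y\setminus Y')\cap\Lambda$ are all defined over one number field.
\end{proposition}

\begin{proof}
After dividing by $C$, we may assume that $S$ has only finitely many torsion points. Choose a number field $K$ over which $J$, $Y$ and a maximal independent subset of $\Lambda$ are defined, and over which the maximal torus of $J$ splits. Every $x\in\Lambda$ has a nonzero multiple in $J(K)$. So $\sigma x-x$ is torsion for all $\sigma\in\Gal(\Qbar/K)$.

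{\it Step 1. Outside some $Y'\subsetneq Y$, the points of $Y\cap\Lambda$ have bounded degree.}
Suppose not. Enumerate the proper $K$-subvarieties of $Y$, and choose $x_n\in Y\cap\Lambda$ of degree at least $n$ outside the first $n$ of them. Put $T_n=\{\sigma x_n-x_n:\sigma\in\Gal(\Qbar/K)\}$. Let $\Omega$ be the ultrapower of $\Qbar$ for a nonprincipal ultrafilter on the positive integers. Let $x^*\in Y(\Omega)$ be the point given by $(x_n)$, and let $T^*\subseteq J(\Omega)$ be the ultraproduct of the $T_n$. Then $T^*$ is infinite, and every point of $x^*+T^*$ is a generic point of $Y$ over $\Qbar$.

Let $Z$ be an irreducible component of positive dimension of the closure of $T^*$ in $J_\Omega$. We have $x^*+Z\subseteq Y_\Omega$. Since $Z\cap T^*$ is dense in $Z$, the variety $Z$ is defined over $F=\Qbar(\tau_1,\dots,\tau_m)$ for some $\tau_i\in T^*$. The field $F$ is countable and ultraproducts are countably saturated, so some $\tau_0\in Z\cap T^*$ is a generic point of $Z$ over $F$.

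Let $W\subseteq J^{m+1}$ be the smallest $\Qbar$-subvariety containing $(\tau_0,\dots,\tau_m)$. This point is represented by a sequence of torsion points of $W$, so it lies on the closure of those torsion points. By minimality they are dense in $W$, and by Hindry's theorem $W$ is a coset. Now $(\tau_1,\dots,\tau_m)$ is a generic point of the image of $W$ in $J^m$, and the fibre of $W$ above it is the locus of $\tau_0$ over $F$, namely $Z$. Therefore $Z=\tau_0+C'_\Omega$ for an algebraic subgroup $C'\le J$ defined over $\Qbar$.

The infinite set $(Z\cap T^*)-\tau_0$ lies in the ultrapower of the torsion subgroup of $C'$, so that subgroup is infinite. On the other hand, the $\Qbar$-subvariety $\{y\in Y:y+C'\subseteq Y\}$ contains the generic point $x^*+\tau_0$. Hence $C'\subseteq S$, a contradiction.

{\it Step 2. The points $x\in\Lambda$ with $[K(x):K]\le d$ are defined over one number field.}
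For such a point, $[K(x):K]\,x-\operatorname{Tr}_{K(x)/K}x$ is a torsion point of degree at most $d$. The order of such torsion points is bounded, since this is true in abelian varieties and in tori. So there is $N\ge1$, independent of $x$, with $Nx\in\Lambda\cap J(K)$.

Let $B=J/U(J)$. A finite rank subgroup of $B(K)$ is finitely generated, by the Mordell--Weil theorem and because $K^*$ is the product of a finite group and a free abelian group. Thus the images of our points in $B$ lie in the preimage under $[N]$ of a finitely generated group, and they are defined over one finite extension $K'$ of $K$. For $\sigma\in\Gal(\Qbar/K')$, the point $\sigma x-x$ is torsion and lies in $U(J)$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commutative}]
(a) The sets in the statement lie in $V\cap\Gamma$, so it is enough to cover $V\cap\Gamma$ by finitely many of them. By Noetherian induction we may assume that $V$ is irreducible with $V\cap\Gamma$ dense, and we may disregard the points on a proper subvariety. Translating by a point of $\Gamma$, we may also assume that $G$ is connected.

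Let $S$ be the stabilizer of $V$, let $H=(S^0)^t$, and let $q\colon G\lra\overline G=G/H$ be the projection. Since $S^0/H$ is a vector group, we have
$$B\coloneqq G/(S^0+U(G))=\overline G/U(\overline G).$$
By Proposition~\ref{prop:descent}, it suffices to cover the points of $V\cap\Gamma$ lying above one constant coset $b+\psi(B_0(\Qbar))$ in $B$. Choose $a\in q(\Gamma)$ above this coset, and let $\Delta$ be the group of elements of $q(\Gamma)$ above $\psi(B_0(\Qbar))$. Lemma~\ref{lem:lift} gives $J$, $\Lambda\cong\Delta$ and $\phi\colon J_\bbk\lra\overline G$. Let $Y\subseteq J$ be the closure of
$$\{\lambda\in\Lambda: a+\phi(\lambda)\in q(V)\}.$$
As $V$ is stable under $H$, we have $q^{-1}(a+\phi(Y_\bbk))\subseteq V$. The points to be covered lie in $q^{-1}(a+\phi(Y\cap\Lambda))$.

By Proposition~\ref{prop:number field} and Noetherian induction, $Y\cap\Lambda$ is a finite union of sets $\Sigma_i$ with the following property. There are a subvariety $Y_i\subseteq Y$ containing $\Sigma_i$ and a connected subgroup $C_i\le J$ with dense torsion, stabilizing $Y_i$, such that the image of $\Sigma_i$ in $J_i=J/C_i$ is rational over a number field $K$. We take $K$ so large that all the $J_i$ and $Y_i/C_i$ are defined over it.

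The group $H_i=q^{-1}(\phi(C_{i,\bbk}))$ is connected, and it has dense torsion by (F1). The map $\phi$ induces $\phi_i\colon J_{i,\bbk}\lra G/H_i$. Let $a_i$ be the image of $a$ in $G/H_i$, and let $\Lambda_i$ be the intersection of $J_i(K)$ with the image of $\Lambda$. The data $(H_i,a_i,J_i,Y_i/C_i,\Lambda_i,\phi_i)$ give the required cover. Each $\Lambda_i$ is a subquotient of $\Gamma$, so it is finitely generated if $\Gamma$ is.

(b) Suppose that $V\cap\Gamma$ is dense. In (a) we may replace each $Y$ by the geometric components of the closure of $Y\cap\Lambda$. One of the resulting finitely many sets is dense in $V$, and this gives the stated equality.

Conversely, suppose that $V$ has the stated form. Choose a finitely generated subgroup $\Lambda_0\le\Lambda$ with $\Lambda/\Lambda_0$ torsion, taking $\Lambda_0=\Lambda$ if $\Lambda$ is finitely generated. Let $\Gamma_0\le G$ be a finitely generated group which contains a dense subgroup of $H$ and whose image contains $a$ and $\phi(\Lambda_0)$. Let $\Gamma$ be $\Gamma_0$ if $\Lambda_0=\Lambda$, and the division hull of $\Gamma_0$ otherwise. As $H$ is divisible, $q(\Gamma)$ contains $a+\phi(\Lambda)$. The closure of $V\cap\Gamma$ is stable under $H$ and its image contains $a+\phi(Y\cap\Lambda)$, so it equals $V$.
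\end{proof}

\section{Proof of Theorem~\ref{main theorem}}
\label{sec:general}

\noindent
We show that a finite rank group is made of rational points up to a central factor. We use Mal'cev's theory (see \cite[Chapter~6]{Seg83}) in the following form. If $\Delta$ is a finite rank subgroup of a unipotent group over $\bbk$, then the $\Q$-span $\mathfrak n_\Delta$ of $\log\Delta$ is a finite-dimensional Lie algebra over $\Q$, and $\exp\mathfrak n_\Delta$ consists of the elements with a positive power in $\Delta$. Finitely generated nilpotent groups have finite rank. In this section the group law is written multiplicatively.

\begin{lemma}
\label{lem:central}
Let $G$ be a connected algebraic group over $\bbk$ with centre $Z$, and let $\Gamma\le G$ be a dense subgroup of finite rank. There are an affine variety $P$ over a number field $K$, a morphism $\mu\colon P_\bbk\lra G$, and a finite rank subgroup $\Gamma_Z\le Z$ such that $\Gamma\subseteq\mu(P(K))\,\Gamma_Z$.
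\end{lemma}

\begin{proof}
Let $L$ be the largest connected linear subgroup of $G$. Then $G=LZ$, and $Z$ is the kernel of the adjoint representation (see \cite{Bri17}). A group of finite rank has no non-abelian free subgroup, so $\Ad\Gamma$ is virtually solvable by Tits' theorem \cite{Tit72}. Hence $G$ is solvable. The unipotent elements of $L$ form a group $N$ which contains $[G,G]$.

Triangularize $\Ad G$ in a basis adapted to $\Lie[G,G]$, and let $\chi\colon G\lra\G_m^d$ be given by the diagonal entries. The group $\Delta=[\Gamma,\Gamma]$ is dense in $[G,G]$. So $\mathfrak n_\Delta$ spans $\Lie[G,G]$ over $\bbk$, and it is stable under $\Ad\Gamma$. The $\Q$-algebra generated by the action of $\Gamma$ on $\Lie[G,G]$ therefore embeds in $\operatorname{End}_\Q(\mathfrak n_\Delta)$, and it has finite dimension. The diagonal entries define ring homomorphisms on this algebra, while the action on $\Lie G/\Lie[G,G]$ is trivial. Thus $\chi(\Gamma)\subseteq(K^*)^d$ for a number field $K$. Having finite rank, $\chi(\Gamma)$ is finitely generated. With $\Gamma_1=\Gamma\cap\ker\chi$ we obtain
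\begin{equation}
\label{eq:product}
\Gamma=\Gamma_1\langle\gamma_1\rangle\cdots\langle\gamma_s\rangle
\end{equation}
for suitable $\gamma_j\in\Gamma$.

A semisimple element of $L$ in $\ker\chi$ is central. By the Jordan decomposition, it follows that $\Gamma_1\subseteq NZ$. Choose $\delta_1,\dots,\delta_l\in\Gamma_1$ such that each element of $\Ad\Gamma_1$ has a positive power in the group generated by the $\Ad\delta_i$. Write $\delta_i=u_iz_i$ with $u_i\in N$ and $z_i\in Z$, and put $\Delta'=\langle u_1,\dots,u_l\rangle$. Given $\gamma\in\Gamma_1$, there are $m\ge1$ and $w\in\Delta'$ with $\Ad\gamma^m=\Ad w$. Let $u=\exp(\frac1m\log w)$. Unipotent matrices have unique unipotent roots, so $\Ad u=\Ad\gamma$. Therefore
\begin{equation}
\label{eq:unipotent}
\gamma=uz,\qquad u\in\exp\mathfrak n_{\Delta'},\quad z\in Z,\quad z^m=w^{-1}\gamma^m\in(\Gamma\cap Z)\langle z_1,\dots,z_l\rangle .
\end{equation}

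Next write $\gamma_j=t_jv_jz_j'$, where $z_j'\in Z$, the element $t_j$ lies in a torus $T_j\cong\G_m^{e_j}$ of $L$, and $v_j\in N$ commutes with $t_j$. Since $\chi(t_j)$ is algebraic, some point of $\G_m^{e_j}(\Qbar)$ has the same image under $\chi$. It differs from $t_j$ by a central element, which we absorb into $z_j'$. Enlarging $K$, we may thus assume that $t_j\in\G_m^{e_j}(K)$.

Let $\xi_1,\dots,\xi_c$ be a basis of $\mathfrak n_{\Delta'}$. Define $P=\A^c\times\prod_j(\G_m^{e_j}\times\A^1)$ and
$$\mu\bigl((x_i)_i,(\theta_j,y_j)_j\bigr)=\exp\Bigl(\sum_i x_i\xi_i\Bigr)\prod_{j=1}^s\theta_j\exp(y_j\log v_j).$$
Let $\Gamma_Z$ be the division hull in $Z$ of the group generated by $\Gamma\cap Z$, the $z_i$ and the $z_j'$. The lemma follows from \eqref{eq:product}, \eqref{eq:unipotent} and the identity $\gamma_j^n=t_j^nv_j^n(z_j')^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
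The conclusion is compatible with left translations and finite unions. So we may replace $G$ by the identity component of the closure of $\Gamma$, and apply Lemma~\ref{lem:central}. Embed $P$ as a closed $K$-subvariety of $\G_a^n$. In the commutative group $G'=\G_a^n\times Z$, consider the subvariety and the finite rank subgroup
$$V'=\{(x,z)\in P_\bbk\times Z:\mu(x)z\in V\},\qquad \Gamma'=K^n\times\Gamma_Z .$$
Every point of $V\cap\Gamma$ equals $\mu(x)z$ for some $(x,z)\in V'\cap\Gamma'$.

Apply Theorem~\ref{thm:commutative}(a) to $V'$ and $\Gamma'$, and let $(H,a,J,Y,\Lambda,\phi)$ be one of the resulting data. Since $H$ has dense torsion, it lies in the factor $Z$. The image of $Y_\bbk$ under $y\mapsto a\,\phi(y)$ lies in $P_\bbk\times Z/H$. Composing with $(x,zH)\mapsto\mu(x)zH$ gives a morphism $f\colon Y_\bbk\lra G/H$, and the preimage of $f(Y_\bbk)$ in $G$ is contained in $V$. The finitely many triples $(Y,H,f)$ obtained in this way, taken over a common number field, have the required properties.
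\end{proof}

\section{Proofs of Theorems~\ref{thm:traceless}, \ref{thm:classification}, \ref{thm:general type} and \ref{thm:graphs}}
\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:traceless}]
Take data as in Theorem~\ref{thm:commutative}(b). The largest abelian quotient of $G/H$ has trace zero, so the homomorphism to it from $J_\bbk$ vanishes. Thus $\phi(J_\bbk)$ is linear, which is the first assertion.

If $G$ is an extension of an abelian variety by a vector group, then $\phi(J_\bbk)$ is a vector group $\G_a^n$. So $V$ is a translate of $q^{-1}(X)$ for an irreducible subvariety $X\subseteq\G_a^n$ containing $0$. Choose equations for $X$; they have no constant terms. Let $c_1=1,c_2,\dots,c_m$ include all their coefficients, and define $\iota\colon\G_a^n\lra\G_a^{nm}$ by $\iota(x)=(c_1x,\dots,c_mx)$. Each term of each equation is the pullback of a monomial. Hence $X=\iota^{-1}(Y'_\bbk)$, where $Y'$ is the smallest $\Qbar$-subvariety containing $\iota(X)$. Conjecture~\ref{conj:GHSZ} holds with $h=\iota\circ q$, defined on $q^{-1}(\G_a^n)$.
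\end{proof}

\begin{lemma}
\label{lem:graph}
Every graph has dense intersection with some finite rank subgroup.
\end{lemma}

\begin{proof}
Let $s\colon B^\circ_{0,\bbk}\lra G$ lift the homomorphism $\psi$. Let $p\colon E\lra B_0$ be the universal vector extension, put $E^\circ=p^{-1}(B_0^\circ)$, and lift $\psi$ to $\phi_0\colon E_\bbk\lra G$. The morphism $s\circ p-\phi_0$ maps $E^\circ_\bbk$ into $U(G)$. So it is a finite sum $\sum f_iu_i$, where $u_i\in U(G)$ and the $f_i$ are regular functions on $E^\circ$ defined over $\Qbar$. Choose a dense finitely generated subgroup $\Lambda\le E(\Qbar)$, and a number field $K$ over which $E^\circ$, $\Lambda$ and the $f_i$ are defined. Then $s(p(\Lambda\cap E^\circ))$ is dense in the graph, and it lies in the finite rank group $\phi_0(\Lambda)+\sum Ku_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The Mordell--Lang property says that every irreducible subvariety $V$ having dense intersection with a finite rank subgroup is a coset. For semiabelian varieties this is \cite{McQ95}. Let $G$ be an extension by $\G_a$ of an abelian variety of trace zero. Then $G$ is commutative, being generated by $\G_a$ and its centre. By Theorem~\ref{thm:traceless}, $V/H$ lies in a coset of a connected group of dimension at most $1$. So $V$ is a coset.

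Conversely, let $G$ have the Mordell--Lang property; then so does each of its algebraic subgroups. The parabola shows that $G$ does not contain $\G_a^2$. Nor does it contain a group $\G_a\rtimes\G_m$, in which $z\in\G_m$ acts by $z^n$ for some $n\in\Z$. Indeed, in coordinates $(u,z)$ the irreducible one-dimensional cosets of this group have equations $z=c$ or $u=c+c'z^n$. The curve $u=z^{|n|+1}$ is not among them, yet it contains infinitely many points of the finite rank group $\Z[1/2]\rtimes2^\Z$.

It follows that a Borel subgroup of the largest connected linear subgroup $L$ of $G$ is a torus or $\G_a$. Being nilpotent, it equals $L$. Since $G$ is generated by $L$ and its centre, $G$ is commutative. If $L$ is a torus, then $G$ is semiabelian.

Suppose that $L=\G_a$ and that $G/L$ does not have trace zero. Then $G/L$ contains a nonzero abelian variety $B_{0,\bbk}$ with $B_0$ defined over $\Qbar$. Over a dense affine open subset $B_0^\circ$, defined over $\Qbar$, the $\G_a$-torsor $G\lra G/L$ has a section $s$. Adding a nonconstant regular function if necessary, we may assume that $s$ does not extend to $B_{0,\bbk}$. The corresponding graph maps birationally, but not isomorphically, to $B_{0,\bbk}$. So it is not a coset, and Lemma~\ref{lem:graph} gives a contradiction.
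\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general type}]
In Theorem~\ref{main theorem} we may assume that each $Y_i$ is geometrically irreducible with $Y_i(K)$ dense. One of the sets $q_i^{-1}(f_i(Y_{i,\bbk}))$ is dense in $V$, and then $H_i$ acts freely on $V$ by right translations. A variety of general type has only finitely many birational automorphisms, so $H_i$ is trivial. We thus have a dominant morphism $f\colon Y_\bbk\lra V$ with $Y(K)$ dense in $Y$.

Birationality can be checked after an extension of algebraically closed fields, so we may assume that $\bbk$ has infinite transcendence degree. Fix a projective closure $\overline Y$ of $Y$, and let $R\subseteq(\overline Y\times\overline Y)_\bbk$ be the closure of the generic fibre of $Y_\bbk\times_VY_\bbk\lra V$. It depends only on the subfield $f^*\bbk(V)$ of $\bbk(Y)$. A given variety has only finitely many dominant rational maps to varieties of general type, up to birational equivalence of the target \cite[Corollary~1.4]{HM06}. Hence $R$ has only finitely many conjugates under $\operatorname{Aut}(\bbk/\Qbar)$, and so it is defined over $\Qbar$.

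Sending a general $y\in Y$ to the fibre $R_y$ defines a rational map, over $\Qbar$, from $Y$ to the Hilbert scheme of $\overline Y$. On a dense open set it has the same fibres as $f$. The closure $X$ of its image therefore becomes birational to $V$ over $\bbk$. After a finite extension of $K$, the set $X(K)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
One implication is Lemma~\ref{lem:graph}. For the other, let $V$ be irreducible with finite stabilizer, and suppose that it has dense intersection with a finite rank subgroup. In Theorem~\ref{thm:commutative}(b) we must have $H=0$. After translations, we may assume that $V=\overline{\phi(Y_\bbk)}$ and $0\in Y$.

By (F2), the kernel of $J_\bbk\lra G/U(G)$ is defined over $\Qbar$. The quotient of $J$ by this kernel is semiabelian. By \cite{McQ95}, the closure of the image of $Y$ in it is a semiabelian subvariety $B_1$. The projection $V\lra B_{1,\bbk}$ is dominant. It is also generically finite, since otherwise $V$ would be stable under $U(G)=\G_a$.

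Let $B_0$ be the normalization of $B_1$ in the algebraic closure of $\Qbar(B_1)$ inside $\Qbar(Y)$. We get a dominant rational map $\nu\colon Y\dashrightarrow B_0$ with geometrically irreducible generic fibre. Enlarge $K$ so that all of this is defined over $K$. The images of the points of $Y\cap\Lambda$ in the domain of $\nu$ are dense in $B_0$. They lie above a finite rank subgroup of $B_1(K)$, which is finitely generated as in Step~2 of Proposition~\ref{prop:number field}. By Conjecture~\ref{conj:LV}, the map $B_0\lra B_1$ is \'etale. So $B_0$ is a semiabelian variety and, for a suitable origin, this map is an isogeny.

The field $\bbk(B_0)$ is algebraically closed in $\bbk(Y)$, and $\bbk(V)$ is algebraic over $\bbk(B_1)$. Hence $\phi|_Y=s\circ\nu$ for a dominant rational map $s\colon B_{0,\bbk}\dashrightarrow V$, which lifts the homomorphism $B_{0,\bbk}\lra G/U(G)$. Choose dense open sets $Y^\circ$ and $B_0^\circ$, defined over $\Qbar$, such that $\nu\colon Y^\circ\lra B_0^\circ$ is smooth and surjective. Since $s\circ\nu$ is regular on $Y^\circ_\bbk$, faithfully flat descent shows that $s$ is regular on $B^\circ_{0,\bbk}$. Thus $V$ is a graph.
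\end{proof}

\begin{remark}
Conjecture~\ref{conj:GHSZ} cannot be repaired by asking only that $V$ be an irreducible component of $a+h^{-1}(Y_\bbk)$. Let $E$ be the universal vector extension of an abelian surface $A$ over $\Qbar$, let $W\subset U(E)_\bbk$ be a line not defined over $\Qbar$, and put $G=E_\bbk/W$. This is an extension of $A_\bbk$ by $\G_a$. The group $E$ has no nontrivial linear quotient, so its torsion is dense and its homomorphic images in connected groups are central. As in Example~\ref{example:false}, every homomorphism $E_\bbk\lra J_\bbk$ is then defined over $\Qbar$. If it kills $W$, it kills $U(E)$. Hence every homomorphism $h\colon G\lra J_\bbk$ kills $\G_a$, and every component of $h^{-1}(Y_\bbk)$ is stable under $\G_a$.

Now let $V$ be the graph given by a section of $G\lra A_\bbk$ over a dense affine open subset defined over $\Qbar$. It is not stable under $\G_a$. It lies in no proper coset, because an algebraic subgroup surjecting onto $A_\bbk$ contains all the torsion of $G$. Yet by Lemma~\ref{lem:graph} it has dense intersection with a finite rank subgroup.
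\end{remark}

\end{document}
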